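\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EPS}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}

\title[Independence of three elliptic measures]{Independence of the Elliptic Measures of an Operator, its Transpose and its Symmetric Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real elliptic operator $L=-\Div(A\nabla)$ comes with three elliptic measures: its own, that of its transpose and that of its symmetric part. We determine, up to bounded densities, all triples that occur on a half-space of dimension at least three. Each measure must be doubling and satisfy a decay condition, and there is no relation between them. In fact the symmetric part of $A$ may be fixed in advance, and a smooth bounded antisymmetric part then produces any two such measures for $L$ and its transpose. Hence solvability of the $L^p$ Dirichlet problem for any two of the three operators implies nothing about the third, in contrast with the equivalence proved by Cavero, Hofmann, Martell and Toro under a Carleson condition. In every dimension, including two, we also give an operator with continuous coefficients whose elliptic measure is Lebesgue measure while that of its transpose is singular.
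\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dahlberg \cite{D} proved that harmonic measure on a Lipschitz domain is an $A_\infty$ weight. For an operator $L=-\Div(A\nabla\cdot)$ the same property of the elliptic measure $\omega_L$ is equivalent to solvability of the $L^p$ Dirichlet problem for some $p<\infty$. It does not follow from ellipticity, since $\omega_L$ can be singular \cite{CFK,MM}.

When $A$ is not symmetric there are two further operators to consider: the transpose $L^T$, with matrix $A^T$, and the symmetric part $L^s$, with matrix $A^s=(A+A^T)/2$. Two kinds of results tie them to $L$.
\begin{itemize}
\item[(C)] The main classes of operators known to satisfy $A_\infty$ contain $L^T$ and $L^s$ whenever they contain $L$. This is so for transversally independent coefficients \cite{KKPT,HKMP}, for coefficients whose gradient satisfies a Carleson condition \cite{KP}, and for Carleson perturbations of these \cite{FKP,CHMT}.
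\item[(T)] Cavero, Hofmann, Martell and Toro \cite{CHMT} proved a transfer theorem. If $A-A^T$ is locally Lipschitz and $|\Div(A-A^T)|^2\Dist(X,\partial\Omega)\,dX$ is a Carleson measure, then all or none of $\omega_L,\omega_{L^T},\omega_{L^s}$ belong to $A_\infty$.
\end{itemize}
This leaves the question of what remains of (T) for general coefficients. Does $\omega_L\in A_\infty$ imply $\omega_{L^T}\in A_\infty$? Do the two together imply $\omega_{L^s}\in A_\infty$? Is there any relation at all between the three measures?

The closest result we know is due to Mayboroda and Pacati \cite{MP}. They construct a divergence-free drift $\mathbf B$ on $\R^3_+$, with $|\mathbf B|\le\epsilon/t$, for which the elliptic measure of $-\Delta+\mathbf B\cdot\nabla$ has dimension less than two. Thus a first order antisymmetric term can destroy absolute continuity. We are not aware of earlier answers to the three questions above. We answer all of them negatively by describing the possible triples of measures.

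Let $\Omega=\R^{n+1}_+$, with points $X=(x,t)$, and let $\Delta(x,r)$ denote a ball in $\R^n=\partial\Omega$. We call a real measurable matrix $A$ \emph{elliptic} if, for some $\lambda>0$,
\[
A(X)\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A(X)|\le\lambda^{-1}\qquad\text{for all }\xi\text{ and a.e. }X .
\]
All elliptic measures have their pole at infinity. For measures, $\omega\approx\mu$ means that $C^{-1}\mu\le\omega\le C\mu$ for some $C$.

\begin{defin}
A nonzero Radon measure $\mu$ on $\R^n$ is \emph{admissible} if there are $C,\alpha>0$ such that for all $x$ and $0<r\le R$
\[
\mu(\Delta(x,2r))\le C\mu(\Delta(x,r)),\qquad
\mu(\Delta(x,r))\le C\Big(\frac rR\Big)^{n-1+\alpha}\mu(\Delta(x,R)).
\]
\end{defin}

Every elliptic measure is admissible (Proposition \ref{prop:green}). Our main results say that nothing more is true.

\begin{thm}\label{thm:pair}
Let $n\ge2$, let $A_0$ be a symmetric elliptic matrix on $\Omega$, and let $\mu,\nu$ be admissible. There is a bounded antisymmetric matrix $K\in C^\infty(\Omega)$ such that $L=-\Div((A_0+K)\nabla\cdot)$ satisfies
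\[
\omega_L\approx\nu,\qquad \omega_{L^T}\approx\mu .
\]
The bound for $K$ depends only on $n$, the ellipticity of $A_0$ and the admissibility constants.
\end{thm}

\begin{thm}\label{thm:triple}
Let $n\ge2$ and let $\mu_1,\mu_2,\mu_3$ be Radon measures on $\R^n$. There is an elliptic operator $L$ with $\omega_L\approx\mu_1$, $\omega_{L^T}\approx\mu_2$ and $\omega_{L^s}\approx\mu_3$ if and only if each $\mu_i$ is admissible.
\end{thm}

For $A_0=I$ the operators in Theorem \ref{thm:pair} are $-\Delta\pm\mathbf B\cdot\nabla$ with $\mathbf B$ smooth and divergence-free. So an incompressible flow can give Brownian motion any admissible exit law, while the reversed flow gives it any other. Our drift is the divergence of a bounded matrix; we do not claim the pointwise bound of \cite{MP}.

For boundary value problems we obtain the following.

\begin{cor}\label{cor:p}
Let $n\ge2$ and $p_1,p_2,p_3\in[1,\infty]$. There is an elliptic operator $L$ such that, for $1<p<\infty$, the $L^p$ Dirichlet problem is solvable for $L$ exactly when $p>p_1$, for $L^T$ exactly when $p>p_2$, and for $L^s$ exactly when $p>p_3$.
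\end{cor}

The construction uses a network that cannot be drawn in the plane, and we do not know whether Theorem \ref{thm:triple} holds for $n=1$. The failure of $A_\infty$ under transposition, however, occurs in all dimensions and arbitrarily close to the Laplacian.

\begin{thm}\label{thm:cont}
Let $n\ge1$ and $\delta>0$. There is an elliptic matrix $A\in C^\infty(\Omega)\cap C(\overline\Omega)$, with $|A-I|\le\delta$ in $\Omega$ and $A=I$ on $\partial\Omega$, such that $\omega_L$ is Lebesgue measure and $\omega_{L^T}$ is singular.
\end{thm}

As in \cite{CFK} and in the work of David and Mayboroda \cite{DM}, we decide first what the Green functions should be and then look for the coefficients. The new difficulty is that a single matrix must serve two Green functions. We replace $\Omega$ by a tree of almost perfect conductors joined by resistors that carry a drift. Each resistor has two parameters, which suffices to prescribe two fluxes through it. The resulting drift has to be closed up into short cycles if it is to have a bounded potential. We close these cycles many generations further down, where they hardly disturb the fluxes. A fixed point argument then removes all errors exactly, and homogenization restores the given symmetric part.

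Several ingredients are classical: network models of high contrast media (see \cite{BP}), the Scharfetter--Gummel flux formula \cite{SG}, Agmon's weighted estimates \cite{Ag}, and the enhancement of diffusion by shear flows (see \cite{FP}).

Section \ref{S:prelim} collects known facts and sets up the geometry. Section \ref{S:main} reduces Theorem \ref{thm:pair} to two lemmas, which are proved in Sections \ref{S:net} and \ref{S:sym}. Theorem \ref{thm:triple} and Corollary \ref{cor:p} are deduced in Section \ref{S:triple}, and Section \ref{S:cont} contains the proof of Theorem \ref{thm:cont}.

\section{Preliminaries}\label{S:prelim}

\subsection{Elliptic measure and the Green function}
We use freely the De Giorgi--Nash--Moser estimates, Harnack's inequality and the maximum principle. The next statement follows from the boundary estimates of \cite{CFMS}. See \cite{K,KKPT} for these estimates and the Dirichlet problem, and \cite{BTZ,FL} for the pole at infinity.

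\begin{prop}\label{prop:green}
Let $A$ be elliptic. Up to a constant factor there is exactly one positive solution $G$ of $L^TG=0$ in $\Omega$ that vanishes continuously on $\partial\Omega$. The elliptic measure is given by
\[
\int_{\R^n}\varphi\,d\omega_L=-\int_\Omega A^T\nabla G\cdot\nabla\varphi,\qquad\varphi\in C_c^\infty(\R^{n+1}).
\]
For some $\alpha>0$ and all $r\le R$ we have
\begin{equation}\label{eq:cfms}
\omega_L(\Delta(x,r))\approx r^{n-1}G(x,r),\qquad G(x,r)\lesssim(r/R)^\alpha G(x,R).
\end{equation}
In particular $\omega_L$ is admissible. The $L^p$ Dirichlet problem for $L$ is solvable if and only if $\omega_L$ has a density satisfying the reverse H\"older inequality with exponent $p'$.
\end{prop}

\subsection{$H$-convergence}
We need the following facts from the theory of Murat and Tartar; see \cite[Chapters 6 and 10]{T}.

\begin{prop}\label{prop:H}
On a bounded open set, the matrices with a given ellipticity constant lie in a set of uniformly elliptic matrices that is compact and metrizable for $H$-convergence. This convergence is local, commutes with transposition, and is implied by convergence almost everywhere. Suppose that $A_j$ $H$-converges to $A$. If $z_j\rightharpoonup z$ in $H^1_{\rm loc}$ and $\Div(A_j\nabla z_j)$ is precompact in $H^{-1}_{\rm loc}$, then $A_j\nabla z_j\rightharpoonup A\nabla z$ in $L^2_{\rm loc}$. Every affine function $z$ is the limit of such a sequence.
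\end{prop}

\subsection{Decomposition of $\Omega$}\label{ss:geom}
Let $n\ge2$, fix admissible $\mu,\nu$ and put $\rho=1/100$. For an integer $b\ge4$ let $\mathcal D$ be the family of half-open $b$-adic cubes of $\R^n$. We write $Q^{(j)}$ for the $j$-th ancestor of $Q$, and
\[
\kappa(Q)=\ell(Q)^{n-1},\qquad U(Q)=\frac{\mu(Q)}{\kappa(Q)},\qquad V(Q)=\frac{\nu(Q)}{\kappa(Q)} .
\]
By admissibility we can fix $b$ so that, for some $c_b>0$,
\begin{equation}\label{eq:decay}
c_b\le\frac{U(Q)}{U(Q^{(1)})}\le\rho,\qquad c_b\le\frac{V(Q)}{V(Q^{(1)})}\le\rho\qquad(Q\in\mathcal D).
\end{equation}
The boxes $W_Q=Q\times[\ell(Q)/b,\ell(Q))$ tile $\Omega$. By doubling, $U$ and $V$ take comparable values on boxes that touch.

Let $0<\theta<1/(8b)$ and an integer $m\ge2$ be parameters to be fixed later. Let $sQ$ be the closed cube concentric with $Q$ of side $s\ell(Q)$. With $\ell=\ell(Q)$ and $\ell'=b^{-m}\ell$ define
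\begin{align*}
P_Q&=(1-\theta)Q\times[\ell/b,\ \ell/2],\\
Z_Q&=\Big((1-\theta b^{-m})Q\setminus\bigcup_{S^{(m)}=Q}\operatorname{int}\big((\tfrac14+\theta)S\big)\Big)\times[(\tfrac12+\theta)\ell',\ (1-\theta)\ell'],\\
\CC_Q&=\tfrac14Q\times[\ell/2,\ \ell],\\
\CC_Q'&=\big(\tfrac18Q+\tfrac5{16}\ell e_1\big)\times[\ell/2,\ (\tfrac12+\theta)\ell].
\end{align*}
The sets $P_Q$ and $Z_Q$ are the \emph{nodes}. The perforated slab $Z_Q$ lies $m$ generations below $P_Q$. It is connected because $n\ge2$, so the interior of each node is a Lipschitz domain.

The sets $\CC_Q$ and $\CC_Q'$ are the \emph{columns}. Each joins two nodes, which we call its tail and its head:
\[
\CC_Q\ \text{ runs from }P_Q\text{ to }P_{Q^{(1)}},\qquad \CC'_Q\ \text{ runs from }Z_{Q^{(m)}}\text{ to }P_Q .
\]
The column $\CC_Q$ passes through a hole of $Z_{Q^{(m)}}$ without touching it. The ends of a column lie in the interior of horizontal faces of its tail and head. Apart from these contacts, the nodes and columns are uniformly separated in the hyperbolic metric $|dX|/t$.

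Let $\Sigma$ be the complement of the nodes in $\Omega$, and let $\Gamma$ be the part of $\Sigma$ outside the columns. The set $\Gamma$ is thin:
\begin{equation}\label{eq:thin}
\begin{gathered}
\text{each point of $\Gamma\cap W_Q$ is within distance $C_n\theta\ell(Q)$}\\
\text{of a cube of side $\theta\ell(Q)$ contained in a node.}
\end{gathered}
\end{equation}

We extend locally Lipschitz functions from the union of the nodes and columns to $\Omega$ by Whitney's operator. It is linear and preserves constants, and for small $\theta$ it acts within bounded hyperbolic distance by \eqref{eq:thin}. For a node $P$, let $\varphi_P$ be the extension of the function that is $1$ on $P$, is $0$ on the other nodes, and is affine in $t$ on each column. Then $\sum_P\varphi_P=1$, $|\nabla\varphi_P|\lesssim1/t$, and $\varphi_P$ is supported within bounded hyperbolic distance of $P$.

Finally, fix linear extension operators $E_P:H^1(P)\to H^1(\Omega)$, with scale invariant bounds, such that $E_Pf$ is supported near $P$ and vanishes on the other nodes.

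\section{Proof of Theorem \ref{thm:pair}}\label{S:main}

The theorem rests on two lemmas. The first produces the two Green functions, with no control of the symmetric part.

\begin{lemma}\label{lem:net}
Let $n\ge2$ and let $\mu,\nu$ be admissible. There are an elliptic matrix $A$ and positive solutions of $\Div(A\nabla u)=0$ and $\Div(A^T\nabla v)=0$ in $\Omega$ such that
\[
u(x,t)\approx t^{1-n}\mu(\Delta(x,t)),\qquad v(x,t)\approx t^{1-n}\nu(\Delta(x,t)).
\]
All constants depend only on $n$ and the admissibility constants.
\end{lemma}

The second changes the symmetric part.

\begin{lemma}\label{lem:sym}
Let $n\ge2$, let $A$ and $A_0$ be elliptic, and let $A_0$ be symmetric. Let $u,v$ be positive solutions for $A$ and $A^T$ that vanish continuously on $\partial\Omega$. There are an antisymmetric $K\in C^\infty(\Omega)$, bounded in terms of $n$ and the ellipticity constants, and solutions $u',v'$ for $A_0+K$ and $A_0-K$ such that $u/2\le u'\le2u$ and $v/2\le v'\le2v$.
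\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
By admissibility, the functions $u,v$ of Lemma \ref{lem:net} vanish continuously on $\partial\Omega$. Apply Lemma \ref{lem:sym}. By the uniqueness in Proposition \ref{prop:green}, $v'$ and $u'$ are the Green functions that define $\omega_L$ and $\omega_{L^T}$. Now \eqref{eq:cfms} gives $\omega_L(\Delta)\approx\nu(\Delta)$ and $\omega_{L^T}(\Delta)\approx\mu(\Delta)$ for all balls $\Delta$. The same bounds for Borel sets follow by differentiation of measures.
\end{proof}

\section{Proof of Lemma \ref{lem:net}}\label{S:net}

We construct a scalar conductivity $\sigma$ and a divergence-free drift $w$ such that the fields
\[
J=\sigma\nabla u-uw,\qquad J^*=\sigma\nabla v+vw
\]
are divergence-free. For a small $\EPS>0$ they will have the form
\begin{equation}\label{eq:form}
\begin{gathered}
\sigma=\EPS^{-1}\text{ on the nodes},\qquad \sigma=\EPS\text{ and }w=0\text{ on }\Gamma,\qquad |w|\lesssim1/t,\\
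\sigma\text{ and }w\text{ are constant on each column, with }\sigma\approx1\text{ and }w\text{ vertical}.
\end{gathered}
\end{equation}
The parameters are chosen in the order $\theta,m,\EPS$. Implicit constants may depend on $n,b,\theta,m$ and the admissibility constants. Until the last paragraph of this section they do not depend on $\EPS$. In particular we may assume that $\sigma\ge\EPS$ everywhere.

\subsection{The Dirichlet problem outside the nodes}
The boxes $\frac78S\times[\ell(S)/2,\ell(S)]$, $S\in\mathcal D$, contain $\CC_S\cup\CC_S'$ and are uniformly separated in the hyperbolic metric. Choose a partition of unity $\{\psi_S\}$ on $\Omega$ such that $\psi_S=1$ on the box of $S$, $\psi_S$ is supported within bounded hyperbolic distance of that box, and $|\nabla\psi_S|\le C/t$. It does not depend on $\theta$ or $m$. Let $D(S,Q)$ be the hyperbolic distance between the centres of $W_S$ and $W_Q$, and put
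\[
\eta_Q=\exp\Big(-N\sum_S D(S,Q)\psi_S\Big).
\]
The ratios $U(S)/U(Q)$, $V(S)/V(Q)$ and $\kappa(S)/\kappa(Q)$ grow at most exponentially in $D(S,Q)$, and so does the number of boxes within a given distance. We can therefore fix $N$, independently of $\theta$ and $m$, so that
\begin{equation}\label{eq:sum}
\sum_S\Big(\sup_{W_S}\eta_Q^2\Big)U(S)^2\kappa(S)\lesssim U(Q)^2\kappa(Q),
\end{equation}
and likewise for $V$. The weight $\eta=\eta_Q$ is constant on each column, is comparable to $1$ on $W_Q$, and satisfies $|\nabla\eta|\le CN\eta/t$.

Let $\mathcal H$ be the space of $z\in H^1_{\rm loc}(\Omega)$ that vanish on the nodes and have $\eta\nabla z\in L^2$. Cover $\Gamma$, with bounded overlap, by balls of radius $C\theta\ell(S)$ centred in the sets $\Gamma\cap W_S$. By \eqref{eq:thin} and Poincar\'e's inequality on these balls, for small $\theta$,
\[
\|\eta z/t\|_{L^2(\Gamma)}\le C\theta\|\eta\nabla z\|_{L^2(\Sigma)},
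\]
with $C$ independent of $\theta$ and $m$. In $\Sigma$ the gradient of $\eta$ vanishes outside $\Gamma$, and on $\Gamma$ the function $\sigma$ takes its least value. So we can fix $\theta$ such that
\begin{equation}\label{eq:agmon}
\|\sigma^{1/2}z\nabla\eta\|_{L^2(\Sigma)}\le\tfrac14\|\sigma^{1/2}\eta\nabla z\|_{L^2(\Sigma)},\qquad z\in\mathcal H .
\end{equation}
Together with Poincar\'e's inequality on the columns we get $\|\eta z/t\|_2\lesssim\|\eta\nabla z\|_2$. The ratio of two weights $\eta_Q$ is bounded above and below and has gradient $O(1/t)$. Hence neither $\mathcal H$ nor $\eta^2\mathcal H$ depends on $Q$.

\begin{lemma}\label{lem:gap}
Assume \eqref{eq:form}. Let $h$ be a vector field on $\Sigma$ with $\int_{W_Q\cap\Sigma}\sigma^{-1}|h|^2\le aU(Q)^2\kappa(Q)$ for all $Q$. There is a unique $z\in\mathcal H$ such that
\[
\int_\Sigma(\sigma\nabla z-zw+h)\cdot\nabla(\eta^2\varphi)=0\qquad\text{for all }\varphi\in\mathcal H,
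\]
and it satisfies $\int_{W_Q\cap\Sigma}\sigma|\nabla z|^2\lesssim aU(Q)^2\kappa(Q)$ for all $Q$. The same holds with $V,-w$ in place of $U,w$.
\end{lemma}

\begin{proof}
On a column, $\eta$ is constant, $w$ is constant and vertical, and $z$ vanishes at both ends. Thus $\int_\Sigma zw\cdot\nabla(\eta^2z)=0$, and \eqref{eq:agmon} gives
\begin{equation}\label{eq:coer}
\int_\Sigma(\sigma\nabla z-zw)\cdot\nabla(\eta^2z)\ge\frac12\int_\Sigma\sigma\eta^2|\nabla z|^2 .
\end{equation}
Existence and uniqueness follow from the Lax--Milgram theorem. Taking $\varphi=z$ gives $\|\sigma^{1/2}\eta_Q\nabla z\|_2\le3\|\sigma^{-1/2}\eta_Qh\|_2$ for every $Q$. We conclude by \eqref{eq:sum}.
\end{proof}

\subsection{The coefficients}
In the interior of each node $P$ fix a smooth bump $\vartheta_P$ of integral one, compatibly with translations and dilations. For each column $\CC$ fix a bounded field $w_\CC$, supported in the union of $\CC$ and its two nodes, with
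\[
\Div w_\CC=\vartheta_{\rm tail}-\vartheta_{\rm head}.
\]
We require that on $\CC$ it be constant and vertical, with flux one from tail to head. To obtain it, prolong the constant field a little into both nodes, cut it off, and correct the divergence inside each node with Bogovski\u{\i}'s operator. There are finitely many configurations up to scaling, so $|w_\CC|\lesssim t^{-n}$.

Given numbers $p_\CC,q_\CC>0$ for each column, put
\[
w=\sum_\CC(q_\CC-p_\CC)w_\CC,\qquad
\sigma|_\CC=\frac{\text{length of }\CC}{\text{cross-section of }\CC}\cdot\frac{q_\CC-p_\CC}{\log(q_\CC/p_\CC)},
\]
where the last quotient is read as $p_\CC$ if $p_\CC=q_\CC$. Consider functions $u,v$ of $t$ on $\CC$, with given end values, for which $J$ and $J^*$ are constant. Solving the two first order equations shows that the fluxes of $J$ and $J^*$ from tail to head are
\begin{equation}\label{eq:SG}
p_\CC u_{\rm head}-q_\CC u_{\rm tail}\qquad\text{and}\qquad q_\CC v_{\rm head}-p_\CC v_{\rm tail}.
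\end{equation}

Our unknowns are as follows. For each $Q\in\mathcal D$ we take six numbers with
\begin{equation}\label{eq:K1}
\begin{aligned}
&\tfrac12\le\tau_Q\le\tfrac32, && |d_Q|\le\kappa(Q)/10,\\
&|F_Q-\mu(Q)|\le\rho\mu(Q), && |F_Q^*-\nu(Q)|\le\rho\nu(Q),\\
&0\le\bar u_Q\le3\rho^mU(Q),\qquad && 0\le\bar v_Q\le3\rho^mV(Q).
\end{aligned}
\end{equation}
For each node $P\in\{P_Q,Z_Q\}$ we take $f_P,f_P^*\in H^1(P)$ of mean zero with
\begin{equation}\label{eq:K2}
\|\nabla f_P\|_2^2\le\EPS U(Q)^2\kappa(Q),\qquad\|\nabla f_P^*\|_2^2\le\EPS V(Q)^2\kappa(Q).
\end{equation}
Let $\mathcal K$ be the set of all such choices. We give it the product topology, using the weak topology for the functions. It is convex, compact and metrizable.

Fix a point of $\mathcal K$. To each node $P$ we attach values $(u_P,v_P)$. On $Z_Q$ they are $(\bar u_Q,\bar v_Q)$, and on $P_Q$ they are
\[
u_Q=U(Q)/\tau_Q,\qquad v_Q=V(Q).
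\]

\emph{The columns $\CC_R$.} Let $Q=R^{(1)}$. By \eqref{eq:decay}, $u_R\le3\rho u_Q$ and $v_R\le\rho v_Q$. On $\CC_R$ we take
\[
p_R=\frac{F_Rv_Q+F_R^*u_R}{u_Qv_Q-u_Rv_R},\qquad q_R=\frac{F_R^*u_Q+F_Rv_R}{u_Qv_Q-u_Rv_R}.
\]
These numbers are comparable to $\kappa(R)$, and the fluxes \eqref{eq:SG} are exactly $F_R$ and $F_R^*$. The flux of $w$ through $\CC_R$ is
\[
\beta_R=q_R-p_R=\frac{F_R^*(u_Q-u_R)-F_R(v_Q-v_R)}{u_Qv_Q-u_Rv_R}
=(1+s)\frac{\nu(R)}{V(Q)}-(1+s')\tau_Q\frac{\mu(R)}{U(Q)}
\]
with $|s|,|s'|\le5\rho$. Each of the last two quotients is at most $\rho\kappa(R)$, and each sums to $\kappa(Q)$ over the children $R$ of $Q$. Hence
\begin{equation}\label{eq:beta}
|\beta_R|\le2\rho\kappa(R),\qquad\Big|\sum_{R^{(1)}=Q}\beta_R-(1-\tau_Q)\kappa(Q)\Big|\le13\rho\kappa(Q).
\end{equation}

\emph{The columns $\CC'_S$.} Let $R=S^{(m-1)}$ and $Q=S^{(m)}$. On $\CC_S'$ we take
\[
p'_S=\kappa(R)\frac{\nu(S)}{\nu(R)},\qquad q'_S=(\kappa(R)+d_R)\frac{\mu(S)}{\mu(R)} .
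\]
These numbers are comparable to $\kappa(S)$, so \eqref{eq:form} holds. The fluxes \eqref{eq:SG} are
\[
F'_S=p'_Su_S-q'_S\bar u_Q,\qquad F_S'^{\,*}=q'_Sv_S-p'_S\bar v_Q .
\]
By \eqref{eq:decay} we have $p_S',q_S'\le2\rho^{m-1}\kappa(S)$. We also have $q'_S\le2\mu(S)/U(R)$ and $p'_S=\nu(S)/V(R)$. Use the first bounds in the terms containing $u_S,v_S$ and the second in those containing $\bar u_Q,\bar v_Q$. This gives
\begin{equation}\label{eq:hub}
|F_S'|\le C_b\rho^m\mu(S),\qquad|F_S'^{\,*}|\le C_b\rho^m\nu(S),
\end{equation}
with $C_b$ independent of $m$. We now fix $m$ so that $mC_b\rho^m\le\rho/2$.

\emph{The cycles.} For $T\in\mathcal D$, $0\le j\le m-1$ and $R=T^{(j)}$ let
\[
\gamma_R(T)=(\kappa(R)+d_R)\frac{\mu(T)}{\mu(R)}-\kappa(R)\frac{\nu(T)}{\nu(R)},\qquad e_T=\sum_{j=1}^{m-1}\gamma_{T^{(j)}}(T).
\]
Then $\gamma_R$ is additive, $\gamma_R(R)=d_R$, and the flux of $w$ through $\CC'_S$ is $\gamma_{S^{(m-1)}}(S)$. By \eqref{eq:decay}, $|\gamma_{T^{(j)}}(T)|\le\frac{11}{10}\rho^j\kappa(T)$. Therefore
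\begin{equation}\label{eq:e}
|e_T|\le2\rho\kappa(T),\qquad\Big|\sum_{R^{(1)}=Q}e_R\Big|=\Big|\sum_{j=0}^{m-2}\gamma_{Q^{(j)}}(Q)\Big|\le\big(\tfrac1{10}+2\rho\big)\kappa(Q).
\end{equation}

\begin{lemma}\label{lem:cycle}
Suppose that for all $Q$
\begin{equation}\label{eq:cycle}
\beta_Q=d_Q+e_Q,\qquad\sum_{R^{(1)}=Q}d_R=0 .
\end{equation}
Then there is an antisymmetric $K_1\in H^1_{\rm loc}(\Omega)$ with $|K_1|\lesssim1$ and $\sum_i\partial_i(K_1)_{ij}=-w_j$.
\end{lemma}

\begin{proof}
For $Q\in\mathcal D$ put
\[
w^Q=\sum_{R^{(1)}=Q}\Big(\sum_{j=0}^{m-1}\ \sum_{T^{(j)}=R}\gamma_R(T)\,w_{\CC_T}+\sum_{S^{(m-1)}=R}\gamma_R(S)\,w_{\CC'_S}\Big).
\]
The first identity in \eqref{eq:cycle} says that $w=\sum_Qw^Q$. Each $w^Q$ is divergence-free: inflow equals outflow at $P_Q$ and $Z_Q$ by the second identity, and at the other nodes by the additivity of $\gamma_R$. Moreover $|w^Q|\lesssim1/\ell(Q)$, and $w^Q$ is compactly supported inside the box $2Q\times[b^{-m-2}\ell(Q),2\ell(Q)]$.

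Regard $w^Q$ as a closed $n$-form. By the Poincar\'e lemma with compact supports \cite{CM}, it has a primitive supported in the same box, with a $W^{1,r}$ bound for each $r<\infty$. Taking $r>n+1$ and rescaling, we get an antisymmetric potential of size $O(1)$. The boxes have bounded overlap, so we may sum these potentials.
\end{proof}

\subsection{The approximate solutions}
We describe $u$. The function $v$ is built in the same way from $v_P$, $f_P^*$ and $-w$, and satisfies the same estimates with $V,\nu$ in place of $U,\mu$.

Let $u^0$ equal $u_P$ on each node and the one-dimensional solution on each column, and extend it to $\Omega$. Then $|u^0|+t|\nabla u^0|\lesssim U(Q)$ on $W_Q$. Let $J^0=\sigma\nabla u^0-u^0w$ on the columns and $J^0=0$ on $\Gamma$. This field is constant and vertical on each column, so it is orthogonal to the gradients of functions in $\eta^2\mathcal H$. Put
\[
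g=\sum_PE_P\max(f_P,-u_P),\qquad h=\EPS\mathbf 1_\Gamma\nabla u^0+\sigma\nabla g-gw .
\]
By \eqref{eq:K2}, Lemma \ref{lem:gap} applies with $a\lesssim\EPS$. Let $z$ be the solution it provides, and set
\[
u=u^0+g+z,\qquad J=\sigma\nabla u-uw\quad\text{on }\Sigma .
\]
Then $u=(u_P+f_P)^+$ on each node, and
\begin{equation}\label{eq:off}
\int_\Sigma J\cdot\nabla(\eta^2\varphi)=0\qquad(\varphi\in\mathcal H).
\end{equation}
Taking $\varphi=u^-\in\mathcal H$ and using \eqref{eq:coer} shows that $u\ge0$.

Since $J-J^0=\sigma\nabla z-zw+h$, Lemma \ref{lem:gap} and Poincar\'e's inequality on the columns give
\begin{equation}\label{eq:err}
\int_{W_Q\cap\Sigma}|J-J^0|^2\lesssim\EPS U(Q)^2\kappa(Q),\qquad\int_{W_Q\cap\Sigma}\frac{|J-J^0|}t\lesssim\EPS^{1/2}\mu(Q).
\end{equation}
We need two consequences. The first is immediate:
\begin{equation}\label{eq:Psi}
\Psi_Q:=-\int_\Sigma J\cdot\nabla\varphi_{Z_Q}=\sum_{S^{(m)}=Q}\big(p'_Su_S-q'_S\bar u_Q\big)+O(\EPS^{1/2})\mu(Q).
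\end{equation}
The second concerns the total flux leaving a subtree. Let
\[
\chi_Q=\sum_{T\subseteq Q}(\varphi_{P_T}+\varphi_{Z_T}),\qquad\Phi_Q=-\int_\Sigma J\cdot\nabla\chi_Q .
\]
We claim that, for $\EPS$ small,
\begin{equation}\label{eq:Phi}
|\Phi_Q-F_Q|\le\rho\mu(Q).
\end{equation}
The function $\chi_Q$ takes different values at the two ends of a column only for $\CC_Q$ and for those $\CC'_S$ with $S^{(j)}=Q$, $0\le j\le m-1$. By \eqref{eq:hub}, the contribution of $J^0$ to $\Phi_Q$ therefore differs from $F_Q$ by at most $mC_b\rho^m\mu(Q)\le\rho\mu(Q)/2$.

If $\nabla\chi_Q$ does not vanish on $W_T$, then $W_T$ is within bounded hyperbolic distance of a node indexed by a subcube of $Q$, and also of a node not so indexed. Hence $\ell(T)\lesssim\ell(Q)$ and $\Dist(T,\partial Q)\lesssim\ell(T)$. There are $O(b^{k(n-1)})$ such cubes of side $b^{-k}\ell(Q)$, and each has $\mu(T)\lesssim b^{-k(n-1+\alpha)}\mu(Q)$. By \eqref{eq:err}, the contribution of $J-J^0$ is $O(\EPS^{1/2})\mu(Q)$. This proves \eqref{eq:Phi}. It also shows that the integral defining $\Phi_Q$ converges absolutely and uniformly on $\mathcal K$.

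We define $\Psi_Q^*$ and $\Phi_Q^*$ in the same way from $J^*$.

\subsection{The fixed point}
Define a map on $\mathcal K$ by
\begin{align*}
\tilde d_Q&=\beta_Q-e_Q, & \tilde\tau_Q&=\tau_Q+\kappa(Q)^{-1}\sum_{R^{(1)}=Q}\tilde d_R,\\
\tilde F_Q&=F_Q+\mu(Q)-\Phi_Q, & \tilde F_Q^*&=F_Q^*+\nu(Q)-\Phi_Q^*,\\
\tilde{\bar u}_Q&=\bar u_Q+\Psi_Q\Big/\sum_{S^{(m)}=Q}q'_S, & \tilde{\bar v}_Q&=\bar v_Q+\Psi_Q^*\Big/\sum_{S^{(m)}=Q}p'_S .
\end{align*}
Let $\tilde f_P$ be the function of mean zero such that
\begin{equation}\label{eq:node}
\EPS^{-1}\int_P\nabla\tilde f_P\cdot\nabla\varphi=\int_Puw\cdot\nabla\varphi-\int_\Sigma J\cdot\nabla E_P\varphi
\end{equation}
for all $\varphi\in H^1(P)$ of mean zero. Define $\tilde f_P^*$ likewise from $v,-w,J^*$.

For small $\EPS$ this map sends $\mathcal K$ into itself. Indeed:
\begin{itemize}
\item By \eqref{eq:beta} and \eqref{eq:e}, $|\tilde d_Q|\le4\rho\kappa(Q)$ and $|\tilde\tau_Q-1|\le\frac1{10}+15\rho$.
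\item The bounds for $\tilde F_Q$ and $\tilde F_Q^*$ are \eqref{eq:Phi} and its analogue for $v$.
\item By \eqref{eq:Psi}, $\tilde{\bar u}_Q=\sum p'_Su_S/\sum q'_S+O(\EPS^{1/2})U(Q)$. The ratio $\sum q_S'/\sum p_S'$ lies in $[\frac9{10},\frac{11}{10}]$, and $U(Q)\lesssim u_S\le2\rho^mU(Q)$. So $0\le\tilde{\bar u}_Q\le3\rho^mU(Q)$. The same argument applies to $\tilde{\bar v}_Q$.
\item The right side of \eqref{eq:node} is $O(U(Q)\kappa(Q)^{1/2})\|\nabla\varphi\|_2$. Hence $\|\nabla\tilde f_P\|_2^2\lesssim\EPS^2U(Q)^2\kappa(Q)$, and similarly for $\tilde f_P^*$. This gives \eqref{eq:K2}.
\end{itemize}
We fix such an $\EPS$.

The map is continuous. Along a convergent sequence in $\mathcal K$, the functions $\sigma,w,u^0,\nabla u^0$ converge in $L^\infty_{\rm loc}$, and $g$ converges weakly in $H^1_{\rm loc}$. The functions $z$ are bounded in $\mathcal H$, and every weak limit solves the limiting problem. By the uniqueness in Lemma \ref{lem:gap}, they converge weakly. Thus $J$ converges weakly in $L^2(W_T\cap\Sigma)$ for each $T$, and so does $J^*$. Every coordinate of the image therefore converges; for $\Phi_Q$ and $\Phi_Q^*$ we use the uniform convergence noted above.

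By the Schauder--Tychonoff theorem there is a fixed point. At this point \eqref{eq:cycle} holds, $\Psi_Q=0$, and $\Phi_Q=\mu(Q)$ for all $Q$. Since
\[
\chi_Q-\sum_{R^{(1)}=Q}\chi_R=\varphi_{P_Q}+\varphi_{Z_Q}
\]
and $\mu$ is additive, $\int_\Sigma J\cdot\nabla\varphi_P=0$ for every node $P$.

A compactly supported $\varphi\in H^1(\Omega)$ is a finite sum of multiples of the $\varphi_P$, extensions of functions of mean zero on nodes, and a function vanishing on all nodes. With \eqref{eq:off} and \eqref{eq:node} we obtain
\begin{equation}\label{eq:weak}
\int_\Sigma J\cdot\nabla\varphi+\sum_P\int_P(\EPS^{-1}\nabla f_P-uw)\cdot\nabla\varphi=0 .
\end{equation}

It remains to remove the positive part in $u=(u_P+f_P)^+$. Fix $P$, let $y=(u_P+f_P)^-$, and take $\varphi=(E_Py)^+$ in \eqref{eq:weak}. For every $k>0$ the functions $\varphi$ and $(\varphi-ku)^+$ agree on all nodes. Hence, by \eqref{eq:off},
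\[
\EPS^{-1}\int_P|\nabla y|^2=\int_\Sigma J\cdot\nabla(\varphi-ku)^+\le\int_{\Sigma\cap\{ku<\varphi\}}\big(|J||\nabla\varphi|+\varphi|w||\nabla u|\big).
\]
As $k\to\infty$ the right side tends to zero, because $u\ge0$ and both $\nabla u$ and $J$ vanish almost everywhere on $\{u=0\}$. So $y$ is constant. Since $u_P+f_P$ has nonnegative mean, $y=0$.

Now \eqref{eq:weak} says that $\Div(\sigma\nabla u-uw)=0$ in $\Omega$. In the same way $\Div(\sigma\nabla v+vw)=0$. Let $A=\sigma I+K_1$, with $K_1$ from Lemma \ref{lem:cycle}. This matrix is elliptic, and the two equations become $\Div(A\nabla u)=0$ and $\Div(A^T\nabla v)=0$. The solutions are nonnegative, with means $u_Q$ and $v_Q$ on $P_Q$. Harnack's inequality gives $u\approx U(Q)$ and $v\approx V(Q)$ on $W_Q$, and the lemma follows by doubling.\qed

\section{Proof of Lemma \ref{lem:sym}}\label{S:sym}

After multiplying $A$ by a constant we may assume that $A^s\ge A_0$.

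\subsection{Homogenization in one box}
Let $W$ be an open box with closure in $\Omega$. Let $\mathcal G(M)$ be the $H$-closure on $W$ of the matrices $A_0+K$, where $K\in C_c^\infty(W)$ is antisymmetric and $|K|\le M$. We show that $A\in\mathcal G(M)$ for some $M$ independent of $W$.

\emph{Step 1. If $B\in\mathcal G(M)$ and $K'$ is measurable and antisymmetric with $|K'|\le M'$, then $B+K'\in\mathcal G(M+M')$.}

Approximation almost everywhere shows that $\mathcal G(M)$ contains $A_0+K$ for all measurable antisymmetric $K$ with $|K|\le M$. It also reduces the claim to the case where $K'$ is constant on the cells of a finite grid. On each cell, $K'\nabla z$ is divergence-free for every $z\in H^1$ (see for instance \cite[Section 2]{DNU}). By Proposition \ref{prop:H}, if $A_0+K_j$ $H$-converges to $B$, then $A_0+K_j+K'$ $H$-converges to $B+K'$.

\emph{Step 2. If $B\in\mathcal G(M)$ and $a_0$ is a bounded measurable vector field, then $B+a_0\otimes a_0\in\mathcal G(M'')$, where $M''$ depends only on $M$, $\|a_0\|_\infty$ and the ellipticity of $A_0$.}

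Again we may assume that $a_0$ is constant on the cells of a grid, and work in one cell. Choose a unit vector $e\perp a_0$ and put
\[
a=(Be\cdot e)^{1/2}a_0,\qquad K'=a\otimes e-e\otimes a .
\]
Let $\zeta$ be a periodic function with $\zeta'=\pm1$, and let $s_j=\zeta'(jX\cdot e)$. By Step 1 the matrices $B+s_jK'$ lie in a fixed $\mathcal G(M'')$. We compute their $H$-limit.

Given $\xi\in\R^{n+1}$, let $c=(a\cdot\xi)/(Be\cdot e)$. Choose smooth $c_j\to c$ in $L^2$ with $j^{-1}\|\nabla c_j\|_2\to0$, and put $z_j=\xi\cdot X+j^{-1}c_j\zeta(jX\cdot e)$. Then $\nabla z_j\rightharpoonup\xi$ and, up to an error tending to zero in $L^2$,
\[
(B+s_jK')\nabla z_j=B\xi+ca+s_j(K'\xi+cBe).
\]
The field $K'\xi+cBe$ is orthogonal to $e$. For a smooth field $Y\perp e$, the sequence $\Div(s_jY)=s_j\Div Y$ is bounded in $L^2$. By approximation, the divergence of the display is precompact in $H^{-1}$. The weak limit of the display is $B\xi+ca=(B+a_0\otimes a_0)\xi$. By Proposition \ref{prop:H}, the $H$-limit is $B+a_0\otimes a_0$.

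Finally write $A=A_0+\sum_ia_i\otimes a_i+(A-A^s)$, where the $a_i$ are the $n+1$ columns of $(A^s-A_0)^{1/2}$. Applying Step 2 to each $a_i$ and then Step 1 gives $A\in\mathcal G(M)$.

\subsection{Changing the boxes one at a time}
Enumerate the interiors of the dyadic Whitney boxes of $\Omega$ as $W_1,W_2,\dots$. We construct matrices $A^{[k]}$ and positive solutions $u_k,v_k$ for $A^{[k]}$ and its transpose, starting from $A,u,v$. They will satisfy
\begin{equation}\label{eq:step}
|u_k-u_{k-1}|\le2^{-k-1}u_{k-1},\qquad|v_k-v_{k-1}|\le2^{-k-1}v_{k-1}\qquad\text{in }\Omega .
\end{equation}

On $W_k$ we have $A^{[k-1]}=A$. Choose antisymmetric $K_j\in C_c^\infty(W_k)$ with $|K_j|\le M$ such that $A_0+K_j$ $H$-converges to $A$ there. Let $B_j=A_0+K_j$ on $W_k$ and $B_j=A^{[k-1]}$ elsewhere. By locality, $B_j$ $H$-converges to $A^{[k-1]}$ on bounded open sets.

Let $\dot H^1_0$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$, and let $z_j\in\dot H_0^1$ solve
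\[
\Div(B_j\nabla z_j)=\Div\big((A^{[k-1]}-B_j)\nabla u_{k-1}\big).
\]
Then $u_{k-1}+z_j$ is a solution for $B_j$. The $z_j$ are bounded in $\dot H_0^1$. By Proposition \ref{prop:H}, every weak limit is a solution for $A^{[k-1]}$, and hence is zero. Interior H\"older estimates then give $z_j\to0$ uniformly on $\overline{W_k}$.

Outside $\overline{W_k}$ both $z_j$ and $u_{k-1}$ are solutions for $A^{[k-1]}$. The function $z_j$ vanishes continuously on $\partial\Omega$. It also tends to zero at infinity, by local boundedness and the inclusion $\dot H^1_0\subset L^{2(n+1)/(n-1)}$. For large $j$ we have $|z_j|\le2^{-k-1}u_{k-1}$ on $\overline{W_k}$, and the maximum principle extends this to $\Omega$. The same argument applies to $B_j^T$ and $v_{k-1}$. Taking $A^{[k]}=B_j$ for one large $j$ gives \eqref{eq:step}.

On each compact subset of $\Omega$ the matrices $A^{[k]}$ are eventually equal to $A_0+K$, where $K$ is smooth and antisymmetric with $|K|\le M$. By \eqref{eq:step}, $u_k$ and $v_k$ converge locally uniformly to solutions $u',v'$ with the required bounds.\qed

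\section{Proof of Theorem \ref{thm:triple}}\label{S:triple}

Necessity is part of Proposition \ref{prop:green}. For sufficiency, Lemma \ref{lem:net} gives an elliptic $A$ and a solution $u\approx t^{1-n}\mu_3(\Delta(x,t))$. Put $J=A\nabla u$ and
\[
A_0=\frac{J\otimes J}{J\cdot\nabla u}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2},
\]
with $A_0=I$ where $\nabla u=0$. This matrix is symmetric. It is elliptic because $J\cdot\nabla u\ge\lambda|\nabla u|^2$ and $|J|\le\lambda^{-1}|\nabla u|$. Since $A_0\nabla u=J$, the function $u$ is its Green function, and its elliptic measure is comparable to $\mu_3$. Now apply Theorem \ref{thm:pair} with this $A_0$, $\nu=\mu_1$ and $\mu=\mu_2$.\qed

\begin{proof}[Proof of Corollary \ref{cor:p}]
If $p_i<\infty$, take $d\mu_i=|x_1|^{-a}dx$ with $a=1-1/p_i\in[0,1)$. This measure is admissible. Its density satisfies the reverse H\"older inequality with exponent $p'$ exactly when $ap'<1$, that is, when $p>p_i$. If $p_i=\infty$, take the singular elliptic measure of Theorem \ref{thm:cont}. Apply Theorem \ref{thm:triple} and Proposition \ref{prop:green}.
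\end{proof}

\section{Operators with continuous coefficients}\label{S:cont}

We prove Theorem \ref{thm:cont}. Riesz products appear here as they do in \cite{MM}. Write $x$ for $x_1$; nothing will depend on $x_2,\dots,x_n$. We look for a matrix of the form
\[
A\xi=\xi+B(x,t)\,\xi_{n+1}e_1 .
\]
Whatever $B$ is, $A^Te_{n+1}=e_{n+1}$. So $L^Tt=0$ and $\omega_L$ is Lebesgue measure.

Let $a_k=\delta'k^{-1/2}$ with $\delta'$ small. For positive integers $\lambda_k$ with $\lambda_{k+1}\ge4\lambda_k$ put
\[
R_0=1,\qquad R_k(x)=\prod_{j\le k}(1+a_j\cos\lambda_jx).
\]
Let $H_k$ be the periodic primitive of $R_{k-1}\cos\lambda_kx$ that has mean zero. Since $R_{k-1}$ is a positive trigonometric polynomial, integration by parts lets us choose $\lambda_k$ inductively so that
\begin{equation}\label{eq:lam}
|\lambda_kH_k|\le2R_{k-1},\qquad|R_{k-1}'|\le a_k\lambda_kR_{k-1}.
\end{equation}

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\psi(s)=(s\chi(s))''$. Define
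\[
v=t\prod_{k\ge1}\big(1+a_k\chi(\lambda_kt)\cos\lambda_kx\big),\qquad Y=-\sum_{k\ge1}a_k\lambda_k\psi(\lambda_kt)H_k(x).
\]
For $t\ge2/\lambda_1$ we have $v=t$ and $Y=0$. In the strip $2/\lambda_{k+1}\le t\le2/\lambda_k$ we have $v=tR_{k-1}(1+a_k\chi(\lambda_kt)\cos\lambda_kx)$, and only the $k$-th term of $Y$ is present. Hence $\partial_xY+\partial_t^2v=0$ in $\Omega$. By \eqref{eq:lam}, in that strip
\[
|\partial_xv|+|Y|+|\partial_tv-R_{k-1}|\le Ca_kR_{k-1}
\]
with $C$ depending only on $\chi$.

For small $\delta'$ the function $B=(Y-\partial_xv)/\partial_tv$ is therefore smooth, is bounded by $\min(\delta,1)$, and tends to zero uniformly as $t\to0$. With this choice $A$ is elliptic and $A\nabla v=Ye_1+\partial_tv\,e_{n+1}$, so $Lv=0$. In the $k$-th strip $0<v\le2^{k+1}/\lambda_k$, so $v$ vanishes continuously on $\partial\Omega$. Thus $v$ is the Green function that defines $\omega_{L^T}$.

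At height $t=1/\lambda_k$ we have $\partial_tv=R_k$. The divergence theorem gives
\[
\int\varphi\,d\omega_{L^T}=\lim_{k\to\infty}\int_{\R^n}\varphi(\cdot,1/\lambda_k)\,R_k .
\]
So $\omega_{L^T}$ is the product of the Riesz product $\prod_k(1+a_k\cos\lambda_kx_1)$ with Lebesgue measure in the other variables. Since $\lambda_{k+1}\ge3\lambda_k$ and $\sum a_k^2=\infty$, this Riesz product is singular by Zygmund's theorem \cite[Chapter V, \S7]{Z}.\qed

\end{document}
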